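\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\St}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\by}{\mathbf y}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\one}{\mathbf 1}
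\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Invariant measures for arbitrary instruments]{Dark encodings and invariant measures\\ of quantum trajectories for arbitrary instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated use of a quantum instrument produces a Markov chain of conditional states, the quantum trajectory. Benoist, Pellegrini and Szczepanek classified its invariant measures when the system is finite dimensional and the measurement is perfect and irreducible. We remove all three assumptions. Our classification holds for every instrument with normal posterior states on a von Neumann algebra with separable predual.

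To the outcome law of each ergodic measure we first attach a von Neumann algebra, and a universal random walk on its \emph{dark encodings} whose symmetry group is compact. We then show that the ergodic measures with this outcome law are in bi-Lipschitz correspondence with the orbits of the group on the states of the algebra. Every algebra and every compact group of its automorphisms can occur. In finite dimension, both are read off from a semigroup generated by the instrument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Model}
In this article von Neumann algebras have separable preduals and states are normal. Let $\M$ be a von Neumann algebra. Its set of states $\St=\St(\M)$ is a complete separable metric space for the norm of the predual $\M_*$. We write $\tr x=x(1)$ for $x\in\M_*$. The main example is $\M=B(\mathcal H)$, where states are density operators and the norm is the trace norm. Commutative algebras correspond to hidden Markov models. We call $\M$ \emph{atomic} if it is a direct sum of algebras $B(\mathcal H_i)$. A map between preduals is completely positive if its adjoint is, and it is a \emph{channel} if it also preserves $\tr$.

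An \emph{instrument} \cite{DL70} with outcomes in a standard Borel space $Y$ assigns to each Borel set $B\subset Y$ a completely positive map $\I(B)$ of $\M_*$, in such a way that $B\mapsto\I(B)x$ is countably additive for each $x$ and $\Phi=\I(Y)$ is a channel. In the state $\rho$, the outcome has law $p_\rho=\tr\I(\cdot)\rho$. For a trajectory to be defined, there must be a state conditioned on the outcome. We therefore make it part of the definition that for each $\rho\in\St$ there is a measurable $F(\rho,\cdot)\colon Y\to\St$ with
\begin{equation}\label{eq:posterior}
\I(B)\rho=\int_BF(\rho,y)\dd p_\rho(y).
\end{equation}
This is automatic if $\M$ is atomic, since $\M_*$ then has the Radon--Nikodym property (see also \cite{Oza85}). For any $\M$, it is automatic if $Y$ is countable or, more generally, if $\I(\mathrm dy)=\Phi_y\dd m(y)$ for some maps $\Phi_y$ and some measure $m$.

The \emph{quantum trajectory} is the Markov chain
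\[
\rho_{n+1}=F(\rho_n,y_{n+1}),\qquad y_{n+1}\sim p_{\rho_n}.
\]
We denote its kernel by $\Pi$. Invariant measures are always Borel probability measures, and the extreme ones are called \emph{ergodic}. The measurement is \emph{perfect} if $\I(\mathrm dv)\rho=v\rho v^*\dd\mu(v)$ for a measure $\mu$ on operators.

Perfect measurements on $\cc^d$ are well understood. Maassen and K\"ummerer \cite{MK06} identified dark subspaces as the obstruction to purification. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19} determined the invariant measures under purification. Benoist, Pellegrini and Szczepanek \cite[Theorem~1.2]{BPS24} then treated irreducible measurements without purification, and indexed the ergodic measures by the orbits of a compact unitary group.

Less is known outside this setting. For imperfect measurements in finite dimension, Amini, Benoist, Bompais and Pellegrini \cite{ABBP25} proved uniqueness of the invariant measure under irreducibility and a contractivity condition. In infinite dimension, the one atom maser is treated in \cite{BBP24}, and Girotti and Vitale \cite{GV25} showed that dark subspaces no longer characterize purification. In the commutative case, uniqueness is a problem of Blackwell \cite{Bla57}. After \cite{Kai75,KR06}, it was solved for countable hidden and observed alphabets by Chigansky and van Handel \cite{CvH10}. When uniqueness fails, Kunita's theory \cite{Kun71,vH12} bounds the invariant measures in the convex order but does not list them. Our aim is to list them for every instrument.

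\subsection{Sectors}
Under an invariant measure $\nu$, the outcomes form a stationary sequence. We call its law the \emph{outcome law} of $\nu$, and regard it as a measure on $Y^{\nn}$ or on $Y^{\zz}$ as convenient. A \emph{sector} is the outcome law of an ergodic measure; the word is borrowed from \cite{BGP24}. We denote the set of sectors by $\Lambda$. It may be empty in infinite dimension.

Sectors replace the irreducibility assumption. It would not be enough to split the system into irreducible blocks: when two blocks have the same outcome law, ergodic measures can charge superpositions of the two (Example~3).

\subsection{Random walk on dark encodings}
An imperfect measurement can preserve a noisy subsystem or a classical label without preserving any subspace. As in the theory of information preserving structures \cite{BNPV08}, we therefore work with algebras.

An \emph{encoding} of a von Neumann algebra $\A$ in $\M$ is a channel $J\colon\A_*\to\M_*$ admitting a channel as a left inverse. The set $\Enc(\A)$ of encodings carries the topology of pointwise norm convergence. So does the group $\Aut(\A)$ of automorphisms, which we let act on $\A_*$.

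\begin{definition*}
An encoding $J$ is \emph{dark} if the trajectories started at $Jx$, $x\in\St(\A)$, all have the same law of outcomes, and if for each $n$ there is an encoding $J_n$, depending measurably on $y_1,\dots,y_n$, such that $\rho_n=J_nx$ almost surely for each $x$.
\end{definition*}

The sequence $(J_n)_n$ is a Markov chain on dark encodings, whose kernel we denote by $K$. For a perfect measurement, a subspace $D$ is dark in the sense of \cite{MK06,BPS24} exactly when the inclusion of the operators supported in $D$ is a dark encoding. For $\A=\cc$, encodings are just states, all of them are dark, and $K=\Pi$.

If $\chi$ is a measure on $\Enc(\A)$ and $T$ is an encoding of an algebra $\B$ in $\A$, we write $\chi T$ for the image of $\chi$ under $J\mapsto JT$. Our first result says that each sector has one walk from which all the others derive.

\begin{theorem}\label{thm:universal}
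For each sector $\alpha$ there exist a von Neumann algebra $\A_\alpha$ and a $K$-ergodic measure $\chi_\alpha$ on its dark encodings, with outcome law $\alpha$, having the following property. For any von Neumann algebra $\B$, the $K$-ergodic measures on dark encodings of $\B$ with outcome law $\alpha$ are exactly the measures $\chi_\alpha T$, where $T$ is an encoding of $\B$ in $\A_\alpha$.

This property determines $(\A_\alpha,\chi_\alpha)$ up to isomorphism, and the group
\[
G_\alpha=\{g\in\Aut(\A_\alpha):\chi_\alpha g=\chi_\alpha\}
\]
is compact.
\end{theorem}

\subsection{Classification of invariant measures}
For $x\in\St(\A_\alpha)$, set
\[
\nu_{\alpha,x}=\int\delta_{Jx}\dd\chi_\alpha(J).
\]
Let $W_1$ be the Wasserstein distance associated with the norm on $\St$. The following is our main result.

\begin{theorem}\label{thm:main}
The $\Pi$-ergodic measures are exactly the measures $\nu_{\alpha,x}$ with $\alpha\in\Lambda$ and $x\in\St(\A_\alpha)$. Measures from different sectors are at distance $2$, so that $\Lambda$ is at most countable. Within a sector,
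\begin{equation}\label{eq:bilip}
\frac12\min_{g\in G_\alpha}\|x'-gx\|\ \le\ W_1(\nu_{\alpha,x},\nu_{\alpha,x'})\ \le\ \min_{g\in G_\alpha}\|x'-gx\|.
\end{equation}
Consequently, $\lambda\mapsto\int\nu_{\alpha,x}\dd\lambda$ is a bijection from the probability measures on
$\bigsqcup_{\alpha\in\Lambda}\St(\A_\alpha)/G_\alpha$
onto the $\Pi$-invariant measures.
\end{theorem}

A sector has a single ergodic measure if $\A_\alpha=\cc$. Otherwise it has a continuum of them, since the distance to a $G_\alpha$-fixed state is constant on orbits and takes a continuum of values. Every pair consisting of an algebra and a compact group of its automorphisms occurs (Example~1). The possible pairs are much more restricted when $\Phi$ has a single invariant state.

\begin{theorem}\label{thm:irreducible}
Suppose that $\Phi$ has exactly one invariant state. Then there is at most one sector $\alpha$, and the only elements of $\A_\alpha$ fixed by $G_\alpha$ are the scalars. If in addition $\M$ is atomic, then there is exactly one sector, and for some finite $r$ and $k$
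\[
\A_\alpha\cong M_r(\cc)^{\oplus k}.
\]
\end{theorem}

The ergodic measures also describe individual trajectories. Let $L_n=\frac1n\sum_{k<n}\delta_{\rho_k}$. The next statement extends the pathwise ergodic theorem of \cite{KM04}, which concerns linear observables in finite dimension.

\begin{theorem}\label{thm:equi}
For an initial state $\rho$, the following are equivalent:
\begin{enumerate}
\item the sequence $\frac1n\sum_{k<n}\delta_\rho\Pi^k$ has a weak accumulation point among probability measures;
\item almost surely, $L_n$ converges in $W_1$ to $\nu_{\alpha,x}$ for some random $\alpha$ and $x$.
\end{enumerate}
If $\M$ is atomic, they hold if and only if $\frac1n\sum_{k<n}\Phi^k\rho$ converges in norm.
\end{theorem}

\subsection{Finite dimension}
Suppose $\dim\M<\infty$, so that $\I(\mathrm dy)=\Phi_y\dd m(y)$. The sectors are then the outcome laws of the extreme invariant states of $\Phi$. Let $s_\alpha$ be the smallest projection supporting all invariant states with outcome law $\alpha$. Almost every $\Phi_y$ preserves $s_\alpha\M_*s_\alpha$. Let $\Sigma_\alpha$ be the smallest closed semigroup of linear maps of this space that contains the nonnegative scalars and the restriction of almost every $\Phi_y$.

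\begin{theorem}\label{thm:finite}
Let $V$ be the range of an element of $\Sigma_\alpha\setminus\{0\}$ of minimal rank. Then $V$ is the range of some $J\in\supp\chi_\alpha$, and for this $J$
\[
\{u|_V:u\in\Sigma_\alpha,\ uV\subset V\}=\rr_+\,JG_\alpha J^{-1},
\qquad
\nu_{\alpha,x}=\lim_{n\to\infty}\frac1n\sum_{k<n}\delta_{Jx}\Pi^k .
\]
\end{theorem}

For a perfect measurement $\mu$ on $\cc^d$, let $\mathcal W_\alpha$ be the closed semigroup generated by the complex scalars and the restrictions to $s_\alpha\cc^d$ of the matrices in $\supp\mu$. Let $D_\alpha$ be the range of an element of $\mathcal W_\alpha\setminus\{0\}$ of minimal rank.

\begin{corollary}\label{cor:perfect}
For a perfect measurement on $\cc^d$, irreducible or not, $\A_\alpha\cong B(D_\alpha)$, and $G_\alpha$ consists of the conjugations by those unitaries of $D_\alpha$ that are restrictions of elements of $\mathcal W_\alpha$. The ergodic measures on the projective space $\mathrm P(\cc^d)$ are in bijection with $\bigsqcup_\alpha\mathrm P(D_\alpha)/G_\alpha$.
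\end{corollary}

If $\mu$ is irreducible, there is one sector, and the minimal rank equals the dimension of the maximal dark subspaces \cite[Section~5.2]{BPS24}. We thus recover the classification of \cite{BPS24}, with the group described through returns to one dark subspace rather than through a minimal family of isometries. Minimal rank one in Theorem~\ref{thm:finite} is the condition used in \cite{KR06,CvH10,ABBP25}. We do not study rates of convergence.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We take from \cite{BPS24} the idea of separating a walk between protected copies of a reference system from the motion inside that system. The tools used there (polar decompositions of products, exterior powers, compactness) are not available to us, and we rely on stationarity instead.

Following the point of view of \cite{Kun71}, we consider trajectories indexed by $\zz$. The merging theorem of Blackwell and Dubins shows that all stationary trajectories of a sector can be driven by the same outcomes. The norm of a Hermitian linear combination of such trajectories is a stationary supermartingale, hence is constant in time. Related monotonicity arguments appear in \cite{MK06,CvH10}. The key observation is that the positive part of the combination then obeys the same dynamics, even when the coefficients are $2\times2$ matrices. So the values of all stationary trajectories span a space that is stable under positive parts, and we show that such a space is the range of an encoding. This yields $\A_\alpha$ and $\chi_\alpha$. The group $G_\alpha$ is obtained by comparing two conditionally independent copies of the walk, a device from the theory of compact extensions \cite{Fur61,Zim76}.

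\subsection{Structure of the paper}
Section~\ref{sec:framework} contains the basic estimates and the characterization of encodings. Section~\ref{sec:stationary} studies stationary trajectories. Theorems~\ref{thm:universal} and~\ref{thm:main} are proved in Sections~\ref{sec:universal} and~\ref{sec:main}. Section~\ref{sec:states} deals with invariant states and equidistribution, and Section~\ref{sec:finite} with finite dimension. Section~\ref{sec:examples} gives examples.

\section{Quantum trajectories, encodings}\label{sec:framework}

\subsection{Framework}
We use the following facts about preduals \cite[Section~III.4]{Tak79}. For $a,b\in\M$ and $x\in\M_*$, let $axb$ be the functional $c\mapsto x(bca)$. For $x\ge0$, let $s(x)$ be its support projection. A Hermitian $x$ is positive if and only if $\|x\|=\tr x$. Every Hermitian $x$ has a unique decomposition $x=x^+-x^-$ with $x^\pm\ge0$ and $\|x\|=\|x^+\|+\|x^-\|$. The supports of $x^+$ and $x^-$ are orthogonal, and $x\mapsto x^+$ is norm continuous. We identify $M_2(\M)_*$ with $M_2(\M_*)$ through $X(a)=\sum_{i,j}X_{ij}(a_{ji})$.

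We may take $F$ jointly Borel. Indeed, fix increasing finite partitions generating the $\sigma$-algebra of $Y$, and consider the quotients $\I(B)\rho/p_\rho(B)$, where $B$ is the cell containing $y$. By martingale convergence, they tend to the density in \eqref{eq:posterior} for $p_\rho$-almost every $y$. Let $F(\rho,y)$ be their limit when it exists, and $\rho$ otherwise.

Let $\pp^\rho$ be the law of $(y_1,y_2,\dots)$ when $\rho_0=\rho$. For a Borel set $B\subset Y^n$, put
\[
\I_n(B)\rho=\ee^\rho[\one_B(y_1,\dots,y_n)\rho_n].
\]
On a rectangle this is $\I(B_n)\cdots\I(B_1)\rho$. By a monotone class argument, each $\I_n(B)$ extends to a positive linear map. If $x$ is Hermitian and $\xi$ is the density of $\I_n(\cdot)x$ with respect to a measure $m$, then writing $x=x^+-x^-$ gives
\begin{equation}\label{eq:contraction}
\int\|\xi\|\dd m\le\|x\|.
\end{equation}
In the same way, each event $B\subset Y^\nn$ has probability $\pp^\rho(B)=\rho(a_B)$ for some $a_B\in\M$ with $0\le a_B\le1$. Hence
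\begin{equation}\label{eq:laws}
|\pp^\rho(B)-\pp^{\sigma}(B)|\le\tfrac12\|\rho-\sigma\|,
\qquad
s(\rho)\le s(\sigma)\ \Longrightarrow\ \pp^\rho\ll\pp^\sigma .
\end{equation}
The barycentre $\sigma$ of an invariant measure is a $\Phi$-invariant state, and the outcome law of the measure is $\pp^\sigma$. We also note that, for states $\rho,\rho'$ and $t,t'\ge0$,
\begin{equation}\label{eq:normalize}
|t-t'|\le\|t\rho-t'\rho'\|,\qquad t\|\rho-\rho'\|\le2\|t\rho-t'\rho'\|.
\end{equation}

Finally, we use two standard facts about Borel kernels on Polish spaces \cite[Chapter~4]{BH22}. An invariant measure is extreme if and only if the stationary chain is ergodic, and every invariant measure is a unique mixture of extreme ones. Attaching the last outcome to one of our chains gives another Markov chain, whose invariant measures are in affine bijection with those of the first. Thus an invariant measure determines the law of the two-sided chain together with its outcomes, and this joint process is ergodic when the measure is. In particular, sectors are ergodic under the shift.

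\subsection{Ranges of encodings}
Call a nonzero closed subspace $V\subset\M_*$ \emph{stable} if it is self-adjoint and $X^+\in M_2(V)$ for every Hermitian $X\in M_2(V)$. Proposition~\ref{prop:enc} below is a variant of results of Douglas \cite{Dou65} and Kirchberg \cite{Kir93} on subspaces of commutative and noncommutative $L^1$-spaces. We prove the form we need directly, starting from a formula that recovers compressions from positive parts.

\begin{lemma}\label{lem:compression}
Let $x,z\in\M_*$ be positive and let $q=1-s(x)$. Then $(z-tx)^+\to qzq$ in norm as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $p=s(x)$, $e=e_t=s((z-tx)^+)$ and $\|a\|_z=z(a^*a)^{1/2}$. Since $e$ maximizes $z-tx$ among projections,
\begin{equation}\label{eq:NP}
z(e)-tx(e)\ge(z-tx)(q)=z(q).
\end{equation}
So $x(e)\to0$. As $x$ is faithful on $p\M p$, the only weak$^*$ accumulation point of $pep$ is $0$. Therefore $\|ep\|_z^2=z(pep)\to0$, and
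\[
z(e)=\|eq\|_z^2+o(1)=z(q)-\|(1-e)q\|_z^2+o(1).
\]
Inserting this in \eqref{eq:NP} gives $tx(e)\to0$ and $\|(1-e)q\|_z\to0$. Since $e-q=ep-(1-e)q$, we get $\|e-q\|_z\to0$, and so $eze\to qzq$ by the Cauchy--Schwarz inequality. Finally $(z-tx)^+=eze-t\,exe$, and the last term has norm $tx(e)$.
\end{proof}

\begin{proposition}\label{prop:enc}
\leavevmode
\begin{enumerate}
\item Every stable subspace is the range of an encoding of some algebra $\A$. One can take for $\A$ the range of a normal conditional expectation on a corner $s\M s$.
\item If $J,J'$ are encodings and $\ran J'\subset\ran J$, then $J'=JT$ for a unique encoding $T$. A surjective encoding is an isomorphism, that is, its adjoint is a $*$-isomorphism.
\item A linear map $J\colon\A_*\to\M_*$ sending states to states is an encoding if and only if $\mathrm{id}_2\otimes J$ preserves the norm of Hermitian elements.
\end{enumerate}
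\end{proposition}

\begin{proof}
(i) Let $V$ be stable. Both $V$ and $M_2(V)$ are spanned by their positive elements. Let $\pi$ be a convex combination, with positive weights, of a dense sequence in $V\cap\St$, and let $s=s(\pi)$. Then $V\subset s\M_*s$. We first work in $s\M s$, that is, we assume $\pi$ faithful. Put
\[
\A=\{a\in\M:aV\subset V\text{ and }Va\subset V\}.
\]
This is a unital $*$-algebra. It is weak$^*$ closed, because $V$ is weakly closed and the maps $a\mapsto az$ and $a\mapsto za$ are weak$^*$-to-weak continuous.

Let $x\in V$ be positive, $q=1-s(x)$ and $Q=\diag(q,1)$. Apply Lemma~\ref{lem:compression} in $M_2(\M)$ to $\diag(x,0)$. It shows that $QZQ\in M_2(V)$ for every positive $Z\in M_2(V)$, hence for every $Z\in M_2(V)$. The off-diagonal entries give $qV\subset V$ and $Vq\subset V$. Thus $s(x)\in\A$.

Let $R\colon V\to\A_*$ be the restriction map. For Hermitian $x\in V$ we have $\|x\|=x(s(x^+)-s(x^-))$, so $\|Rx\|=\|x\|$. Hence $R$ is injective with closed range. It is an $\A$-bimodule map, so its range contains $\A\,R(\pi)$. This subspace is dense, since an element $b\in\A$ annihilating it satisfies $\pi(bb^*)=0$. So $R$ is bijective. Its inverse $J$ preserves the trace and the norm of Hermitian elements, hence is positive. The adjoint $J^*\colon\M\to\A$ is a normal positive $\A$-bimodule map equal to the identity on $\A$. It is thus a conditional expectation, and is completely positive. So $J$ is a channel, with restriction as a left inverse.

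If $s\ne1$, compose $J$ with the inclusion of $s\M_*s$ in $\M_*$. A left inverse is the preadjoint of $a\mapsto a+\pi(a)(1-s)$.

(ii) If $R,R'$ are channels that are left inverses of $J,J'$, then $T=RJ'$ satisfies $JT=J'$ and has left inverse $R'J$. For the second claim, suppose more generally that $T$ is a trace-preserving bijection such that $T$ and $T^{-1}$ are $2$-positive, and put $\theta=T^*$. Unital $2$-positive maps satisfy $\theta(a^*a)\ge\theta(a)^*\theta(a)$ \cite{Cho74}. Applying this to $\theta$ and to $\theta^{-1}$ gives
\[
a^*a\ge\theta^{-1}(\theta(a)^*\theta(a))\ge a^*a .
\]
So equality holds, and $\theta$ is multiplicative by polarization.

(iii) The condition is necessary because channels contract Hermitian elements at every matrix level. Conversely, it implies that $\mathrm{id}_2\otimes J$ preserves positivity and the decomposition $X=X^+-X^-$. So $\ran J$ is stable, and by (i) it equals $\ran J'$ for an encoding $J'$. The bijection $T=(J')^{-1}J$ and its inverse preserve the trace and the norm of Hermitian $2\times2$ matrices, hence are $2$-positive. By the proof of (ii), $T$ is an isomorphism, and $J=J'T$ is an encoding.
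\end{proof}

\subsection{The kernel on encodings}
Let $\X\subset\St^\nn$ be the set of sequences $(\rho^j)_{j\ge1}$ such that all the laws $\pp^{\rho^j}$ coincide. It is closed by \eqref{eq:laws}. Define a Borel kernel $K$ by drawing $y\sim p_{\rho^1}$ and moving to $(F(\rho^j,y))_j$. The new sequence lies in $\X$ almost surely, because each $\pp^{F(\rho^j,y)}$ is a version of the conditional law of the later outcomes given $y$. On constant sequences, $K$ is $\Pi$.

Given $\A$, fix a dense sequence $(x_j)_j$ in $\St(\A)$ and identify $J\in\Enc(\A)$ with $(Jx_j)_j$. Let $\mathcal Q$ be the countable set of finitely supported sequences $c=(c_j)_j$ of Hermitian $2\times2$ matrices with entries in $\mathbb Q+\mathrm i\mathbb Q$. By Proposition~\ref{prop:enc}(iii), a sequence $(\rho^j)_j$ comes from an encoding if and only if
\begin{equation}\label{eq:type}
\Big\|\sum_jc_j\otimes\rho^j\Big\|=\Big\|\sum_jc_j\otimes x_j\Big\|\qquad\text{for all }c\in\mathcal Q .
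\end{equation}
So $\Enc(\A)$ is closed in $\St^\nn$.

By \eqref{eq:contraction} and \eqref{eq:laws}, darkness need only be checked on the states $x_j$. Hence $J$ is dark if and only if $J\in\X$ and the $K$-chain started at $J$ stays in $\Enc(\A)$ almost surely. This is a Borel condition, and on dark encodings $K$ is the kernel of the Introduction. In particular, a $K$-invariant measure carried by $\X\cap\Enc(\A)$ is carried by dark encodings.

The following equicontinuity estimate is the counterpart of \cite[Section~6.2]{BPS24}. It is used only in Sections~\ref{sec:states} and~\ref{sec:finite}.

\begin{lemma}\label{lem:equicont}
Let $f$ be a Lipschitz function of the first $N$ coordinates. There is a constant $L$ such that, for all $n$ and all $Z=(\rho^j)_j$ and $\tilde Z=(\tilde\rho^j)_j$ in $\X$,
\[
|K^nf(Z)-K^nf(\tilde Z)|\le L\sum_{j\le N}\|\rho^j-\tilde\rho^j\|.
\]
Moreover, every weak accumulation point of $\frac1n\sum_{k<n}\delta_ZK^k$ is $K$-invariant.
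\end{lemma}

\begin{proof}
By \eqref{eq:normalize}, the homogeneous extension $\bar f(t\rho^1,\dots,t\rho^N)=tf(\rho^1,\dots,\rho^N)$ is Lipschitz. Let $m$ dominate both laws of the first $n$ outcomes, and let $\xi^j$ be the density of $\I_n(\cdot)\rho^j$. Then $K^nf(Z)=\int\bar f(\xi^1,\dots,\xi^N)\dd m$, and likewise for $\tilde Z$. The bound follows from \eqref{eq:contraction}. As $Kf$ is continuous, an accumulation point gives $f$ and $Kf$ the same integral. These functions $f$ determine measures.
\end{proof}

\section{Stationary trajectories}\label{sec:stationary}

A \emph{stationary model} is a stationary process $(y_n,Z_n)_{n\in\zz}$ in which $y_n\in Y$, $Z_n$ takes values in a standard Borel space, and $Z_{n+1}$ is a Borel function of $(Z_n,y_{n+1})$. We write $\by=(y_n)_{n\in\zz}$ and use the completed $\sigma$-algebras
\[
\F_n=\sigma(y_k,Z_k:k\le n),\qquad\Y_0=\sigma(y_k:k\le0),\qquad\Y=\sigma(\by).
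\]
A \emph{solution} is a process $z_n=\varphi(Z_n)$, where $\varphi$ is a bounded Borel map into $\M_*$, such that
\begin{equation}\label{eq:solution}
\ee[\one_B(y_{n+1})z_{n+1}\mid\F_n]=\I(B)z_n\qquad\text{for all Borel }B\subset Y.
\end{equation}
Solutions form a vector space. A solution $(\rho_n)_n$ with values in $\St$ is a \emph{stationary trajectory}. We only consider models that contain at least one.

For a stationary trajectory, taking the trace in \eqref{eq:solution} shows that $y_{n+1}$ has conditional law $p_{\rho_n}$ given $\F_n$. Uniqueness of densities then gives $\rho_{n+1}=F(\rho_n,y_{n+1})$. So the law of $\rho_0$ is $\Pi$-invariant. Conversely, every $\Pi$-invariant measure gives a model with $Z_n=\rho_n$. Every $K$-invariant measure on dark encodings gives a model with $Z_n=J_n$, in which each $(J_nx)_n$ is a solution.

\subsection{Coupling over the outcomes}
We first show that a stationary trajectory predicts the future outcomes no better than the past outcomes do. We use the following theorem of Blackwell and Dubins \cite{BD62}. If $Q\ll P$ are laws on $Y^\nn$, then the total variation distance between their conditional laws of $(y_{n+1},y_{n+2},\dots)$ given $(y_1,\dots,y_n)$ tends to zero $Q$-almost surely.

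\begin{lemma}\label{lem:dark}
In a stationary model, $\F_0$ and $\Y$ are conditionally independent given $\Y_0$. That is, $\ee[f\mid\Y]=\ee[f\mid\Y_0]$ for every bounded $\F_0$-measurable $f$.
\end{lemma}

\begin{proof}
Let $(\rho_n)_n$ be a stationary trajectory and $\sigma=\ee\rho_0$. The conditional law of $(y_1,y_2,\dots)$ given $\F_0$ is $\pp^{\rho_0}$. So it suffices to show that $\pp^{\rho_0}(B)$ is $\Y_0$-measurable for every event $B$.

Since $\ee\rho_0(1-s(\sigma))=0$, we have $\pp^{\rho_0}\ll\pp^\sigma$ almost surely by \eqref{eq:laws}. Let $h_n(y_1,\dots,y_n)$ be the conditional $\pp^\sigma$-probability that $(y_{n+1},y_{n+2},\dots)\in B$. The Blackwell--Dubins theorem, applied conditionally on $\rho_0$, gives $\pp^{\rho_n}(B)-h_n(y_1,\dots,y_n)\to0$ almost surely. By stationarity and dominated convergence,
\[
\ee\big|\pp^{\rho_0}(B)-h_n(y_{1-n},\dots,y_0)\big|\longrightarrow0.\qedhere
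\]
\end{proof}

Given countably many stationary models with the same outcome law, we \emph{couple} them by drawing $\by$ once, and then drawing the processes $(Z^j_n)_n$ independently from their conditional laws given $\by$.

\begin{lemma}\label{lem:coupling}
The coupling, with $Z_n=(Z^j_n)_j$, is a stationary model. The solutions of each of the original models are solutions in the coupling.
\end{lemma}

\begin{proof}
Stationarity follows from the uniqueness of disintegrations. Let $(\F^j_n)_n$ be the filtration of the $j$-th model. For finitely many bounded $\F^j_0$-measurable functions $f_j$, Lemma~\ref{lem:dark} gives
\[
\ee\Big[\prod_jf_j\Bigm|\Y\Big]=\prod_j\ee[f_j\mid\Y]=\prod_j\ee[f_j\mid\Y_0].
\]
So $\F_0=\bigvee_j\F_0^j$ and $\Y$ are conditionally independent given $\Y_0$. In particular, $y_1$ has the same conditional law given $\F_0$, given $\F^j_0$ and given $\Y_0$. For a solution $z$ of the $j$-th model, $z_1$ is a function of $(Z_0^j,y_1)$. Hence the left side of \eqref{eq:solution} is unchanged when $\F_0^j$ is replaced by $\F_0$.
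\end{proof}

\subsection{Positive parts of solutions}

\begin{lemma}\label{lem:rigid}
Let $X_n\in M_2(\M_*)$ be Hermitian matrices whose entries are solutions. Then the entries of $X_n^+$ are solutions, and almost surely $\|X_n\|$ does not depend on $n$.
\end{lemma}

\begin{proof}
We let $\I$ act entrywise. Condition on $\F_0$, let $p$ be the conditional law of $y_1$, and write $X_1=\xi(y_1)$. Applying \eqref{eq:solution} to a countable generating algebra of sets, we find that almost surely $\I(\cdot)X_0$ has density $\xi$ with respect to $p$.

By \eqref{eq:posterior} and linearity, there is a finite measure $m\gg p$ with respect to which $\I(\cdot)X_0^\pm$ have densities $\eta_\pm$. These are positive by complete positivity, and $\eta_+-\eta_-=\xi\,\frac{\mathrm dp}{\mathrm dm}$. Therefore
\begin{equation}\label{eq:super}
\ee\big[\|X_1\|\bigm|\F_0\big]=\int\|\eta_+-\eta_-\|\dd m\le\int(\|\eta_+\|+\|\eta_-\|)\dd m=\tr X_0^++\tr X_0^-=\|X_0\|.
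\end{equation}
By stationarity both ends have the same expectation, so equality holds almost surely. Uniqueness of the decomposition into positive and negative parts gives $\eta_\pm=\xi^\pm\frac{\mathrm dp}{\mathrm dm}$, $m$-almost everywhere. This is \eqref{eq:solution} for $X^\pm$.

Equality in \eqref{eq:super} also gives $\ee(\|X_1\|-\|X_0\|)^2=\ee\|X_1\|^2-\ee\|X_0\|^2=0$.
\end{proof}

Taking $X_n=\diag(z_n,0)$, we see that the norm of every Hermitian solution is constant in time.

\section{The universal walk, proof of Theorem~\ref{thm:universal}}\label{sec:universal}

Fix a sector $\alpha$. All stationary models in this section have outcome law $\alpha$.

\subsection{States compatible with the outcomes}
For an invariant measure $\nu$ with outcome law $\alpha$, let $\nu^{\by}$ be the conditional law of $\rho_0$ given $\by$.

\begin{lemma}\label{lem:max}
There is an invariant measure $\nu_*$ with outcome law $\alpha$ such that $C(\by)=\supp\nu_*^{\by}$ has the following property. Every positive solution $z$, in any stationary model, satisfies $z_0\in\rr_+C(\by)$ almost surely.
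\end{lemma}

\begin{proof}
Let $(O_k)_k$ be a countable base of open sets of $\St$, and put
\[
\psi(\nu)=\sum_k2^{-k}\alpha\{\by:\nu^{\by}(O_k)>0\}.
\]
The invariant measures with outcome law $\alpha$ are closed under countable convex combinations, and $\nu\mapsto\nu^{\by}$ respects such combinations. Mixing a maximizing sequence with positive weights therefore gives a maximizer $\nu_*$ of $\psi$. For any $\nu$, the inequality $\psi(\frac12(\nu+\nu_*))\le\psi(\nu_*)$ shows that $\supp\nu^{\by}\subset C(\by)$ almost surely. This proves the claim for stationary trajectories.

Let $z$ be a positive solution, let $\rho$ be a stationary trajectory of the same model, and let $\varepsilon>0$. The norm of $z_n+\varepsilon\rho_n$ is at least $\varepsilon$ and is constant in time by Lemma~\ref{lem:rigid}. Dividing by it therefore gives a stationary trajectory. So $z_0+\varepsilon\rho_0$ belongs to the closed set $\rr_+C(\by)$, and we let $\varepsilon\to0$.
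\end{proof}

Let $V(\by)$ be the closed linear span of $C(\by)$. Couple countably many copies $(\rho_n^j)_n$ of the stationary trajectory with law $\nu_*$. Given $\by$, the states $\rho^j_0$ are independent with law $\nu_*^{\by}$. Together with Lemmas~\ref{lem:coupling} and~\ref{lem:rigid}, this shows that almost surely:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\{\rho_0^j:j\ge1\}$ is a dense subset of $C(\by)$;
\item for each $c\in\mathcal Q$, the norm of $X_n^c=\sum_jc_j\otimes\rho_n^j$ does not depend on $n$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
Almost surely, $V(\by)$ is stable and $V(\by)\cap\St=C(\by)$.
\end{lemma}

\begin{proof}
For $c\in\mathcal Q$ and $\zeta\in(\mathbb Q+\mathrm i\mathbb Q)^2$, the process $\zeta^*(X_n^c)^+\zeta$ is a positive solution by Lemma~\ref{lem:rigid}. By Lemma~\ref{lem:max}, its value at time $0$ lies in $\rr_+C(\by)$. By (a), the matrices $X_0^c$ are dense in the Hermitian part of $M_2(V(\by))$. Since positive parts are continuous, almost surely
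\[
\zeta^*X^+\zeta\in\rr_+C(\by)\qquad\text{for all Hermitian }X\in M_2(V(\by))\text{ and all }\zeta\in\cc^2 .
\]
Polarization in $\zeta$ gives $X^+\in M_2(V(\by))$. The choice $X=\diag(\rho,0)$ shows that every state $\rho\in V(\by)$ lies in $C(\by)$.
\end{proof}

\subsection{Construction of the algebra}

\begin{proposition}\label{prop:construction}
There exist a von Neumann algebra $\A$ and a $K$-ergodic measure $\chi$ on its dark encodings, with outcome law $\alpha$, whose stationary chain satisfies $\ran J_0=V(\by)$ almost surely.
\end{proposition}

\begin{proof}
In the coupling above, each $\pp^{\rho_0^j}$ is the conditional law of $(y_1,y_2,\dots)$ given $\F_0$. So $Z_n=(\rho^j_n)_j$ is a stationary $K$-chain in $\X$. Decompose its law into $K$-ergodic measures. Almost every component gives a chain satisfying (a) and (b). Almost every component also has outcome law $\alpha$, because $\alpha$ is ergodic. Let $\chi$ be such a component. By ergodicity, the norms in (b) are deterministic constants under $\chi$.

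Choose one sample point at which the norms take these values and at which (a) and the conclusion of Lemma~\ref{lem:stable} hold. At this point, Proposition~\ref{prop:enc}(i) gives an algebra $\A$ and an encoding $J^\circ$ with range $V(\by)$. By (a), the states $x_j=(J^\circ)^{-1}\rho_0^j$ are dense in $\St(\A)$, and the constants are equal to $\|\sum_jc_j\otimes x_j\|$.

Thus \eqref{eq:type} holds $\chi$-almost surely, and $\chi$ is carried by $\X\cap\Enc(\A)$. The range of $J_0$ is the closed span of the $\rho_0^j$, which is $V(\by)$ by (a).
\end{proof}

From now on, $(J_n)_n$ is the stationary chain with law $\chi$.

\begin{lemma}\label{lem:factor}
Let $(J_n')_n$ be a stationary chain of dark encodings of an algebra $\B$, with outcome law $\alpha$, coupled with $(J_n)_n$. There is a random encoding $T$ of $\B$ in $\A$ such that almost surely $J_n'=J_nT$ for all $n$.
\end{lemma}

\begin{proof}
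Let $(x_i')_i$ be dense in $\St(\B)$. By Lemma~\ref{lem:max}, $J_0'x_i'\in V(\by)=\ran J_0$ for all $i$. So $J_0'=J_0T$ by Proposition~\ref{prop:enc}(ii). By Lemmas~\ref{lem:coupling} and~\ref{lem:rigid}, almost surely
\[
\|J_n'x_i'-J_nx_j\|=\|J_0'x_i'-J_0x_j\|=\|Tx_i'-x_j\|\qquad\text{for all }n,i,j.
\]
This shows that $T$ is measurable. Letting $x_j$ tend to $Tx_i'$ along a subsequence gives $J'_nx_i'=J_nTx_i'$.
\end{proof}

\subsection{The symmetry group}
Let $G=\{g\in\Aut(\A):\chi g=\chi\}$. By dominated convergence, it is a closed subgroup of the Polish group $\Aut(\A)$.

\begin{proposition}\label{prop:group}
The group $G$ is compact. If $f$ is a bounded Borel function on $\Enc(\A)$ with $f(Jg)=f(J)$ for all $J$ and all $g\in G$, then $f(J_0)$ is $\Y_0$-measurable.
\end{proposition}

\begin{proof}
Couple two copies $(J_n)_n$ and $(J_n')_n$ of the chain. Both $J_0$ and $J_0'$ have range $V(\by)$. By Lemma~\ref{lem:factor} and Proposition~\ref{prop:enc}(ii), $J'_n=J_n\gamma$ for a random $\gamma\in\Aut(\A)$. By Birkhoff's theorem, the empirical measures of both chains converge weakly to $\chi$ almost surely. Since $J\mapsto J\gamma$ is continuous, $\chi\gamma=\chi$. So $\gamma\in G$ almost surely.

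Fix $h\in G$. The process $(y_n,J_n'h)_n$ has the same law as $(y_n,J_n')_n$, and it is conditionally independent of $(J_n)_n$ given $\by$. So $\gamma h$ has the same law as $\gamma$. Choose a compact set $H\subset G$ containing $\gamma$ with probability more than $\frac12$. Then $Hh\cap H\neq\varnothing$ for every $h\in G$. Hence $G=H^{-1}H$ is compact.

Finally, $f(J_0)$ and $f(J_0')$ are almost surely equal and are conditionally independent given $\Y$. So $f(J_0)=\ee[f(J_0)\mid\Y]$, which is $\Y_0$-measurable by Lemma~\ref{lem:dark}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $(\A_\alpha,\chi_\alpha)=(\A,\chi)$. Compactness of $G_\alpha$ has just been proved. If $T$ is an encoding of $\B$ in $\A$, then $(J_nT)_n$ is an ergodic stationary chain of dark encodings with the same outcomes. So $\chi T$ is $K$-ergodic with outcome law $\alpha$.

Conversely, let $\chi'$ be $K$-ergodic on dark encodings of $\B$, with outcome law $\alpha$, and apply Lemma~\ref{lem:factor} to its stationary chain. Choose a sample point at which $J_n'=J_nT$ for all $n$, and at which the empirical measures of $(J_n)_n$ and $(J'_n)_n$ converge to $\chi$ and $\chi'$. Then $\chi'=\chi T$ for the value of $T$ at this point.

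If $(\B,\chi')$ also has the universal property, then in addition $\chi=\chi'T'=\chi TT'$ for some $T'$. So $(\by,J_0TT')$ has the same law as $(\by,J_0)$, and $\ran(J_0TT')=V(\by)=\ran J_0$. Hence $T$ is surjective, and it is an isomorphism by Proposition~\ref{prop:enc}(ii).
\end{proof}

\section{Invariant measures, proof of Theorem~\ref{thm:main}}\label{sec:main}

Theorem~\ref{thm:universal} with $\B=\cc$ already lists the ergodic measures. It remains to separate them, and for this we construct Lipschitz test functions.

\begin{lemma}\label{lem:lower}
For $x,x'\in\St(\A_\alpha)$, we have $W_1(\nu_{\alpha,x},\nu_{\alpha,x'})\ge\dist(x',\rr_+G_\alpha x)$.
\end{lemma}

\begin{proof}
Consider the random function
\[
D(z)=\dist(z,\rr_+J_0G_\alpha x),\qquad z\in\M_*.
\]
It is $1$-Lipschitz and positively homogeneous. By Proposition~\ref{prop:group}, $D(z)$ is $\Y_0$-measurable for each $z$. Let $D_n(y_{1-n},\dots,y_0;z)$ be the average of $D(z)$ under a regular conditional law of $J_0$ given $(y_{1-n},\dots,y_0)$. It too is $1$-Lipschitz and positively homogeneous in $z$. By martingale convergence it tends almost surely to $D(z)$ for all $z$ in a countable dense set, and hence for all $z$.

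Put $f_n(\rho)=\ee^\rho D_n(y_1,\dots,y_n;\rho_n)$. By homogeneity, $f_n(\rho)=\int D_n(\,\cdot\,;\xi)\dd m$ whenever $\xi$ is the density of $\I_n(\cdot)\rho$ with respect to $m$. So $f_n$ is $1$-Lipschitz by \eqref{eq:contraction}. By stationarity and dominated convergence,
\[
\int f_n\dd\nu_{\alpha,x'}=\ee D_n(y_{1-n},\dots,y_0;J_0x')\longrightarrow\ee D(J_0x')=\dist(x',\rr_+G_\alpha x),
\]
where we used that $J_0$ is isometric on Hermitian elements. The same computation gives $\int f_n\dd\nu_{\alpha,x}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:universal} for $\B=\cc$.

Distinct sectors are distinct ergodic laws, hence mutually singular. By \eqref{eq:laws}, the barycentres of ergodic measures from distinct sectors are at distance $2$. Since $W_1$ dominates the distance between barycentres, so are the measures. As $\St$ is separable, $\Lambda$ is at most countable.

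For $g\in G_\alpha$, the pair $(J_0gx,J_0x')$ is a coupling of $\nu_{\alpha,x}$ and $\nu_{\alpha,x'}$. This gives the upper bound in \eqref{eq:bilip}. The lower bound follows from Lemma~\ref{lem:lower}, because $\|x'-gx\|\le2\|x'-tgx\|$ for all $t\ge0$ by \eqref{eq:normalize}.

Thus $(\alpha,G_\alpha x)\mapsto\nu_{\alpha,x}$ is a homeomorphism onto the set of ergodic measures. The last assertion is the existence and uniqueness of the ergodic decomposition.
\end{proof}

\section{Invariant states and equidistribution, proof of Theorems~\ref{thm:irreducible} and~\ref{thm:equi}}\label{sec:states}

\subsection{Barycentres}
Let $b_\alpha(x)=\int Jx\dd\chi_\alpha(J)$. This is a $\Phi$-invariant state with outcome law $\alpha$.

\begin{lemma}\label{lem:bary}
If the states $x,x'$ are fixed by $G_\alpha$, then $\|b_\alpha(x)-b_\alpha(x')\|=\|x-x'\|$.
\end{lemma}

\begin{proof}
The inequality $\le$ is clear. By Proposition~\ref{prop:group}, $J_0(x-x')$ is $\Y_0$-measurable. It is therefore the $L^1$-limit of
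$\xi_n=\ee[J_0(x-x')\mid y_{1-n},\dots,y_0]$.
By stationarity, $\xi_n$ is the density of $\I_n(\cdot)(b_\alpha(x)-b_\alpha(x'))$ with respect to the law of $n$ consecutive outcomes. So $\ee\|\xi_n\|\le\|b_\alpha(x)-b_\alpha(x')\|$ by \eqref{eq:contraction}, and the left side tends to $\|x-x'\|$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $\M$ be atomic. A family of probability measures on $\St$ whose barycentres lie in a compact set is tight. Moreover, every $\Phi$-invariant state is a countable convex combination $\sum_\alpha t_\alpha b_\alpha(x_\alpha)$.
\end{lemma}

\begin{proof}
By compactness there are finite rank projections $e_k\in\M$ with $\sigma(1-e_k)\le4^{-k}$ for all the barycentres $\sigma$. By Markov's inequality, each measure of the family gives mass at least $1-2^{-l}$ to
\[
\{\rho\in\St:\rho(1-e_k)\le2^{-k}\text{ for all }k>l\}.
\]
This set is closed. It is totally bounded because $\|\rho-e_k\rho e_k\|\le2\rho(1-e_k)^{1/2}$. This proves tightness.

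If $\sigma$ is an invariant state, the measures $\frac1n\sum_{k<n}\delta_\sigma\Pi^k$ all have barycentre $\sigma$. So they have an accumulation point, which has barycentre $\sigma$ and is invariant by Lemma~\ref{lem:equicont}. We decompose it by Theorem~\ref{thm:main} and use that each $b_\alpha$ is affine and continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
If $\sigma$ is the invariant state, every sector equals $\pp^\sigma$. Let $\alpha$ be this sector, if it exists. By Lemma~\ref{lem:bary}, $G_\alpha$ fixes only one state $\tau$, which is then the Haar average of every orbit. So if $a\in\A_\alpha$ is fixed by $G_\alpha$, then $x(a)=\tau(a)$ for all states $x$, and $a$ is scalar.

Let $\M$ be atomic. A sector exists by Lemma~\ref{lem:tight}. By construction, $\A_\alpha$ is the range of a normal conditional expectation on an atomic algebra. Such a range is atomic by a theorem of Tomiyama \cite{Tom59} (see also \cite[IV.2.2]{Bla06}). Automorphisms preserve the trace of $\A_\alpha$ that takes the value $1$ on minimal projections. The density of $\tau$ with respect to this trace is thus fixed by $G_\alpha$, hence scalar. So the trace is finite and $\A_\alpha$ is finite dimensional. As no nontrivial central projection is fixed, $G_\alpha$ permutes the simple summands transitively, and they all have the same size.
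\end{proof}

The next proposition shows that $\A_\alpha$ plays the role of the maximal dark subspaces of \cite{BPS24}.

\begin{proposition}
Let $\M$ be atomic, and suppose that $\frac1n\sum_{k<n}\Phi^k\rho$ converges to the same state for every $\rho\in\St$. Let $\alpha$ be the unique sector. An algebra has a dark encoding if and only if it has an encoding in $\A_\alpha$. In particular, up to isomorphism, $\A_\alpha$ is the only algebra of largest dimension with a dark encoding.
\end{proposition}

\begin{proof}
Let $J$ be a dark encoding of $\B$. By Lemma~\ref{lem:tight}, applied to each coordinate, the measures $\frac1n\sum_{k<n}\delta_JK^k$ are tight. By Lemma~\ref{lem:equicont}, the closed set $\X\cap\Enc(\B)$ carries a $K$-invariant measure, hence an ergodic one. Its outcome law is a sector, so Theorem~\ref{thm:universal} gives an encoding of $\B$ in $\A_\alpha$. The converse follows by composition, and the last claim from Proposition~\ref{prop:enc}(ii).
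\end{proof}

\subsection{Equidistribution}
For equicontinuous kernels on compact spaces, almost sure convergence of empirical measures is known \cite{Rau92,BQ14}. We replace compactness by a maximal inequality and by the completeness of the set $\mathcal E$ of ergodic measures, which follows from Theorem~\ref{thm:main}.

Call a state \emph{generic} if, started from it, $L_n$ converges almost surely to a nonrandom element of $\mathcal E$. By Birkhoff's theorem, the closure of the set of generic states has full measure for every ergodic measure, and hence for every invariant measure. For $0<\varepsilon<1$, consider the shift-invariant event
\[
A_\varepsilon=\Big\{\limsup_{n\to\infty}W_1(L_n,\nu)<3\varepsilon\text{ for some }\nu\in\mathcal E\Big\}.
\]

\begin{lemma}\label{lem:shadow}
If $\rho'$ is generic and $\|\rho-\rho'\|<\varepsilon^2$, then $\pp^\rho(A_\varepsilon)\ge1-2\varepsilon$.
\end{lemma}

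\begin{proof}
Regard both trajectories as functions of the outcomes. Let $m=\frac12(\pp^\rho+\pp^{\rho'})$, and let $t_n,t_n'$ be the densities of $\pp^\rho,\pp^{\rho'}$ with respect to $m$ on $\sigma(y_1,\dots,y_n)$. Then $\xi_n=t_n\rho_n-t_n'\rho_n'$ is the density of $\I_n(\cdot)(\rho-\rho')$, so that
\[
\ee_m[\one_B(y_{n+1})\xi_{n+1}\mid y_1,\dots,y_n]=\I(B)\xi_n .
\]
By \eqref{eq:contraction}, $\|\xi_n\|$ is an $m$-supermartingale. Let $N$ be the first $n$ with $\|\xi_n\|>\varepsilon t_n$. By optional stopping,
\[
\pp^\rho(N<\infty)=\ee_m[t_N\one_{N<\infty}]\le\varepsilon^{-1}\|\rho-\rho'\|\le\varepsilon .
\]
On $\{N=\infty\}$, \eqref{eq:normalize} gives $\|\rho_n-\rho_n'\|\le2\varepsilon$ for all $n$, $\pp^\rho$-almost surely. By \eqref{eq:laws}, the empirical measures of $(\rho_n')_n$ converge to an element of $\mathcal E$ with $\pp^\rho$-probability at least $1-\varepsilon^2$. These two events together imply $A_\varepsilon$.
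\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Assume (i). The accumulation point is invariant by Lemma~\ref{lem:equicont}. It therefore gives full mass to the open $\varepsilon^2$-neighbourhood $O$ of the set of generic states, and so $\sup_k\pp^\rho(\rho_k\in O)=1$. The Markov property and Lemma~\ref{lem:shadow} give $\pp^\rho(A_\varepsilon)\ge1-2\varepsilon$. The events $A_\varepsilon$ decrease as $\varepsilon\downarrow0$, so they all have probability one. As $\mathcal E$ is complete, (ii) follows.

Conversely, taking expectations in (ii) shows that $\frac1n\sum_{k<n}\delta_\rho\Pi^k$ converges in $W_1$. Its barycentre $\frac1n\sum_{k<n}\Phi^k\rho$ then converges in norm. If $\M$ is atomic, convergence of the barycentres implies (i) by Lemma~\ref{lem:tight}.
\end{proof}

\section{Finite dimension, proof of Theorem~\ref{thm:finite}}\label{sec:finite}

Let $\dim\M<\infty$. We begin with the facts stated before Theorem~\ref{thm:finite}. By Lemma~\ref{lem:tight}, the outcome law of an extreme invariant state is a sector, and the invariant states with outcome law $\alpha$ are the states $b_\alpha(x)$. Since $\alpha$ is ergodic, these form a nonempty closed face of the set of invariant states. So one of them is extreme.

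Choose $\sigma=b_\alpha(x_*)$ of maximal support in this face. Then $s(\sigma)=s_\alpha$. Put $E=s_\alpha\M_*s_\alpha$. From $\Phi\sigma=\sigma$ we get $\Phi_y\sigma\in E$ for almost every $y$. Every positive element of $E$ is bounded by a multiple of $\sigma$, so $\Phi_yE\subset E$. For the same reason, a positive map of $E$ that vanishes at $\sigma$ is zero.

We drop the index $\alpha$ and put $\Gamma=\supp\chi$. This is a compact subset of $\X\cap\Enc(\A)$. Its elements have range in $E$, because all the states $b_\alpha(x)$ belong to $E$.

\begin{lemma}\label{lem:support}
We have $\Sigma\Gamma\subset\rr_+\Gamma$. For every $J\in\Gamma$:
\begin{enumerate}
\item $J$ is dark and $\frac1n\sum_{k<n}\delta_JK^k\to\chi$;
\item $\Gamma\cap\Sigma J$ is dense in $\Gamma$;
\item $G=\{g\in\Aut(\A):Jg\in\Gamma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi$ is invariant and carried by dark encodings, $\chi$-almost every $J$ satisfies $\Phi_yJ\in\rr_+\Gamma$ for $m$-almost every $y$. Take a countable dense subset of $\Gamma$ consisting of such $J$. As $\rr_+\Gamma$ is closed, we get $\Phi_y\Gamma\subset\rr_+\Gamma$ for almost every $y$. The maps $w$ of $E$ with $w\Gamma\subset\rr_+\Gamma$ form a closed semigroup containing $\rr_+$, which therefore contains $\Sigma$. In particular the $K$-chain does not leave $\Gamma$, and every $J\in\Gamma$ is dark.

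By the ergodic theorem, the convergence in (i) holds for $\chi$-almost every $J$. Lemma~\ref{lem:equicont} extends it to all of $\Gamma$. Each $\delta_JK^k$ is carried by $\Gamma\cap\Sigma J$, which gives (ii). If $Jg\in\Gamma$, then (i) and the identity $\delta_{Jg}K^k=(\delta_JK^k)g$ give $\chi g=\chi$. The reverse inclusion in (iii) is clear.
\end{proof}

\begin{lemma}\label{lem:rank}
For every $w\in\Sigma\setminus\{0\}$ there is $J'\in\Gamma$ with $wJ'\ne0$. The minimal rank in $\Sigma\setminus\{0\}$ is $\dim\A$.
\end{lemma}

\begin{proof}
The first claim holds because $0\ne w\sigma=\int wJx_*\dd\chi(J)$. By Lemma~\ref{lem:support}, $wJ'$ is then a positive multiple of an encoding, so $\rank w\ge\dim\A$.

For the reverse inequality, consider the compact set $\{w\in\Sigma:\tr w\sigma=1\}$. Define a Markov chain on it by drawing $y$ with law $\tr(\Phi_yw\sigma)\dd m(y)$ and moving to $\Phi_yw/\tr(\Phi_yw\sigma)$. This chain is Feller by dominated convergence, so it has a stationary version $(y_n,w_n)_{n\in\zz}$. Since $\tr(\Phi_yw\sigma)=0$ implies $\Phi_yw=0$, the process $(w_nz)_n$ satisfies \eqref{eq:solution} for every $z\in E$.

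In particular, $(w_n\sigma)_n$ is a stationary trajectory in $E$. Its outcome law is shift-invariant, and is absolutely continuous with respect to $\pp^\sigma=\alpha$ by \eqref{eq:laws}. By ergodicity it equals $\alpha$. Lemma~\ref{lem:max}, applied to a basis of $E$ consisting of states, gives $\ran w_0\subset V(\by)$ almost surely. This space has dimension $\dim\A$ by Proposition~\ref{prop:construction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $w\in\Sigma\setminus\{0\}$ have minimal rank and range $V$. With $J'$ as in Lemma~\ref{lem:rank}, $wJ'$ is a positive multiple of some $J\in\Gamma$, and $\ran J=V$ by comparing dimensions. The formula for $\nu_{\alpha,x}$ follows from Lemma~\ref{lem:support}(i).

Let $u\in\Sigma$ satisfy $uV\subset V$ and $u|_V\ne0$. Then $uJ$ is a positive multiple of an element of $\Gamma$ with range $V$. By Proposition~\ref{prop:enc}(ii) and Lemma~\ref{lem:support}(iii), this element is $Jg$ with $g\in G$. So $u|_V\in\rr_+JGJ^{-1}$.

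Conversely, let $g\in G$. By Lemma~\ref{lem:support}(ii), there is $v\in\Sigma$ with $vJ$ so close to $J'$ that $wvJ\ne0$. By the previous paragraph, after rescaling $v$ we have $wvJ=Jh$ with $h\in G$. By Lemma~\ref{lem:support}(ii) again, there are $u_k\in\Sigma$ with $u_kJ\to Jgh^{-1}$. The maps $u_k$ converge on $V$, which contains the range of $wv$. So $u_kwv$ converges to some $u\in\Sigma$, and $uJ=\lim_ku_kJh=Jg$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
The homomorphism sending a matrix $a$ to the map $\rho\mapsto a\rho a^*$ is continuous and proper, so it maps $\mathcal W_\alpha$ onto $\Sigma_\alpha$. The range of the image of $a$ consists of all operators supported in $\ran a$. By Theorem~\ref{thm:finite} and Proposition~\ref{prop:enc}(ii), we may take $\A_\alpha=B(D_\alpha)$ with $J$ the inclusion, and $G_\alpha$ is then as stated.

If $x$ is pure, the limit formula shows that $\nu_{\alpha,x}$ is carried by pure states, since these form a closed set that the trajectory does not leave. If $x$ is not pure, then neither is its image under any encoding. Theorem~\ref{thm:main} concludes the proof.
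\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Example 1. (Every pair occurs)}
Let $\A$ be a von Neumann algebra and $G\subset\Aut(\A)$ a compact group. Take $\M=\A$, $Y=G$ and $\I(B)\rho=\int_Bg\rho\dd g$, where $\mathrm dg$ is the Haar probability. The outcomes are independent and Haar distributed, so there is one sector $\alpha$. The Haar measure on $G\subset\Enc(\A)$ is $K$-ergodic, so it equals $\chi_\alpha T$ for some $T$. It is carried by surjective maps, so $T$ is surjective. Hence $(\A_\alpha,G_\alpha)\cong(\A,G)$.

Now let $\A=M_r(\cc)^{\oplus k}$, viewed as block diagonal matrices on $\cc^{rk}$, and suppose that $G$ fixes only the scalars. Precede the instrument above by the channel that erases the off-diagonal blocks. This gives an instrument on $\cc^{rk}$ with $\Phi\rho=\mathrm{Id}/(rk)$ for every state $\rho$. Its stationary trajectories are block diagonal, and the same argument applies. So every pair allowed by the atomic case of Theorem~\ref{thm:irreducible} occurs for an irreducible channel. Atomicity is needed in that theorem, as the action of the circle on $L^\infty$ of the circle shows.

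\subsection*{Example 2. (One channel, three detectors)}
Conjugate a qubit by one of the matrices $\mathrm{Id},\sigma_x,\sigma_y,\sigma_z$, chosen uniformly, and apply Theorem~\ref{thm:finite}. If the detector reports which matrix was used, then $\A_\alpha=M_2(\cc)$ and $G_\alpha=(\zz/2\zz)^2$. If it only reports whether the matrix was diagonal, the minimal rank is $2$, and we get $\A_\alpha=\cc^2$ and $G_\alpha=\zz/2\zz$. If it only reports whether the matrix was $\mathrm{Id}$, the normalized powers of the other operation converge to a map of rank one. Then $\A_\alpha=\cc$ and the invariant measure is unique.

\subsection*{Example 3. (Two blocks in one sector)}
Let $b_1,\dots,b_\ell$ be an irreducible perfect measurement on $\cc^d$ satisfying purification, so that some limit of normalized products of the $b_j$ has rank one \cite{BFPP19}. For real numbers $\theta_j$, consider
\[
v_j=b_j\otimes\diag(1,e^{\mathrm i\theta_j})\qquad\text{on }\cc^d\otimes\cc^2 .
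\]
There are two irreducible blocks, and each has a unique invariant measure. All invariant states have the same outcome law, so there is one sector. In Corollary~\ref{cor:perfect}, $D_\alpha=\xi\otimes\cc^2$ for some vector $\xi$, and $G_\alpha$ is a closed group of rotations of the Bloch sphere about the vertical axis. Hence $\mathrm P(\cc^{2d})$ carries a continuum of ergodic measures. Only the two that correspond to the poles come from the two blocks.

\subsection*{Example 4. (The role of normal states)}
Take an instrument with a single outcome. By Lemma~\ref{lem:rigid}, the distance between two independent copies of a stationary trajectory is constant in time. If the trajectory is mixing, this distance is deterministic, and it is zero because $\St$ is separable. So a mixing stationary trajectory is constant.

This fails if one allows all states of a $C^*$-algebra, with the weak$^*$ Borel structure. For the shift on $C(\{0,1\}^\zz)$, the image of the fair Bernoulli measure under $\omega\mapsto\delta_\omega$ is a nontrivial mixing invariant measure. The rigidity behind our classification is therefore specific to normal states.

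\end{document}
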